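\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}
\def\tr{\operatorname{tr}}
\def\Ad{\operatorname{Ad}}
\def\vol{\operatorname{vol}}
\def\li{\operatorname{li}}
\def\eps{\varepsilon}
\newcommand{\Zhat}{\widehat{\Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Counting modular curves of prime power level]{Counting modular curves of prime power level with infinitely many points of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(d)$ be the number of modular curves $X_H/\Q$ of prime power level that have infinitely many points of degree at most $d$. These curves have been listed by computer for $d=1$ and $d=2$. We show that $N(d)$ grows linearly with $d$, while a single prime contributes only $d^{1/2+o(1)}$ curves. All but $O(d^{3/4+\eps})$ of the curves belong to one explicit family of cyclic covers of the curves $X_0(p)$. The proportion with even one point of degree at most $e$ has order $\log e/\log d$. The main step is an asymptotic formula: the number of modular curves of prime power level and index at most $x$ is asymptotic to $105\,\zeta(3)(\log 2)\,x/\pi^4$.
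\end{abstract}

\maketitle

\section{Introduction}

Call a proper open subgroup $H$ of $\GL_2(\Zhat)$ \emph{admissible} if it has prime power level, contains $-I$, and has determinant $\Zhat^\times$. Such a group has a modular curve $X_H$ over $\Q$. We write $\mu(H)$ for its index in $\GL_2(\Zhat)$. Groups, and with them curves, are always counted up to conjugacy in $\GL_2(\Zhat)$.

Let $N(d)$ be the number of admissible $H$ for which $X_H$ has infinitely many points of degree at most $d$. Let $N_\ell(d)$ count those whose level is a power of the prime $\ell$. In this paper we find how these numbers grow, and which curves account for the growth.

The relevant groups are the following. For an odd prime $p$, a divisor $r$ of $(p-1)/2$, and $t\in\Z/r\Z$, let $H(p,r,t)$ be the group of level $p$ whose image in $\GL_2(\F_p)$ is
\[
\left\{\begin{pmatrix}\alpha&\beta\\0&\delta\end{pmatrix}\ :\ \alpha\in(\alpha\delta)^t\,(\F_p^\times)^r\right\}.
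\]
We say that these groups and their conjugates are of \emph{Borel type}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For all sufficiently large $d$ we have $5d\le N(d)\le 182d$.
\item Of the groups counted by $N(d)$, all but $O_\eps(d^{3/4+\eps})$ are of Borel type.
\item For each prime $\ell$ there is a constant $B_\ell$ such that, for $d\geq 2$ sufficiently large,
\[
d^{1/2}\ll_\ell N_\ell(d)\ll_\ell d^{1/2}(\log d)^{B_\ell}.
\]
\end{enumerate}
\end{theorem}

The proof rests on an asymptotic count of all admissible groups. Put
\[
C=\frac{105\,\zeta(3)\log 2}{\pi^4}=0.8981\ldots.
\]

\begin{theorem}\label{thm:index}
The number of admissible groups of index at most $x$ is $(C+o(1))x$ as $x\to\infty$. The number whose modular curve has genus at most $g$ is $(12C+o(1))g$ as $g\to\infty$.
\end{theorem}

\subsection{Motivation and previous work}
Mazur's Program B \cite{MazurB} asks for the elliptic curves over a number field whose Galois image lies in a given group $H$. For $\ell$-adic images over fields of degree at most $d$, one must first find the groups that occur for infinitely many $j$-invariants. Sutherland and Zywina \cite{SZ} did this for $d=1$ and obtained a list of $248$ groups. Cerchia and Rakvi \cite{CR} treated $d=2$ and obtained $1085$ groups, using Zywina's classification of modular curves of low gonality \cite{Zywina}. Both results are computational, and most groups on both lists have $2$-power level. Theorem \ref{thm:main} measures the size of this step of the program in every degree. It also shows that the predominance of the prime $2$ does not persist.

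The counting problem is related to subgroup growth. Goldfeld, Lubotzky and Pyber \cite{GLP} found the asymptotics of the logarithm of the number of congruence subgroups of $\SL_2(\Z)$ of arbitrary level and bounded index. Subgroups of Borel groups and the Bombieri--Vinogradov theorem already play a central role in their work. Ilani \cite{Ilani} counted subgroups of $\SL_2(\Z_\ell)$ for fixed $\ell$ by passing to Lie lattices, a method that we also use. Our problem concerns conjugacy classes in $\GL_2$ with full determinant, and it requires estimates that are uniform in $\ell$.

\subsection{Strategy and outline}
By theorems of Abramovich and Frey, recalled in Section \ref{sec:background}, the least $d$ for which $X_H$ has infinitely many points of degree at most $d$ is comparable to $\mu(H)$. We therefore count groups by index. In Section \ref{sec:enumerate} we use the determinant condition to find an element of $H$ whose eigenvalues are far apart. This element splits the Lie lattice of $H$ into two planes. One plane has few possibilities up to conjugacy, and the Lie bracket limits the possibilities for the other. As a result, the groups that are not of Borel type are negligible. We count the groups of Borel type in Section \ref{sec:borel}.

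In Section \ref{sec:points} we show that most of the curves in Theorem \ref{thm:main} have no points of small degree at all, not even cusps or CM points.

\begin{theorem}\label{thm:points}
Let $d$ be sufficiently large and let $2\le e\le d$. Among the groups counted by $N(d)$, the number for which $X_H$ has a point of degree at most $e$ lies between two absolute positive multiples of
\[
d\,\frac{\log e}{\log d}.
\]
\end{theorem}

Theorem \ref{thm:main} has the following consequence for Galois representations.

\begin{corollary}\label{cor:images}
Consider the pairs $(\ell,H)$, where $H$ is a conjugacy class of proper open subgroups of $\GL_2(\Z_\ell)$ that contain $-I$ and have full determinant. Count those for which $H$ is the $\ell$-adic Galois image of elliptic curves with infinitely many different $j$-invariants, over number fields of degree at most $d$. As $d\to\infty$ this count is $\asymp d$. For fixed $\ell$ it is $d^{1/2+o(1)}$.
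\end{corollary}

\subsection{Comments on scope}
The proofs are unconditional and use no computer calculation. They fall short of a solution of Program B in degree $d$. We do not decide membership in the list for each individual $H$, and we do not prove that $N(d)/d$ has a limit. Nor do we address isolated points, so Serre's uniformity question and its analogue over quadratic fields are untouched.

\section{Background and preliminary results}\label{sec:background}

\subsection{Subgroups and modular curves}
We identify an admissible group of $\ell$-power level with its image in $G=\GL_2(\Z_\ell)$. Conjugacy in $\GL_2(\Zhat)$ then becomes conjugacy in $G$. Write $G(\ell^k)$ for the kernel of reduction modulo $\ell^k$.

The curve $X_H$ is smooth, projective and geometrically integral, and $j\colon X_H\to\P^1$ has degree $\mu(H)$. Let $K$ be a field of characteristic zero. A point of $X_H(K)$ with $j\ne0,1728,\infty$ gives an elliptic curve over $K$ whose Galois image is conjugate into $H$; see \cite[\S2]{RSZB}.

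\subsection{Gonality}
Let $\delta(H)$ be the least $d$ for which $X_H$ has infinitely many points of degree at most $d$. Let $g(H)$ be the genus of $X_H$.

\begin{lemma}\label{lem:gonality}
We have $\mu(H)/202\le\delta(H)\le\mu(H)$ and $\mu(H)\le101(g(H)+1)$. If $g(H)\ge2$, then $\delta(H)\le 2g(H)-2\le\mu(H)/6$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the gonality of $X_H$ over $\mathbb C$. Abramovich's theorem \cite{Abramovich}, with the eigenvalue bound $\lambda_1\ge975/4096$ of Kim and Sarnak \cite{Kim}, gives
\[
\gamma\ge \frac{325}{2^{15}}\,\mu(H)\ge\frac{\mu(H)}{101}.
\]
Frey's theorem \cite{Frey} gives $\gamma\le2\delta(H)$, and Riemann--Roch gives $\gamma\le g(H)+1$.

The fibres of $j$ over $\P^1(\Q)$ show that $\delta(H)\le\mu(H)$. If $g(H)\ge2$, we may replace $j$ by a quotient of two independent regular differentials defined over $\Q$. This has degree at most $2g(H)-2$, which is at most $\mu(H)/6$ by the genus formula.
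\end{proof}

\subsection{Lie lattices}
A \emph{Lie lattice} will mean a $\Z_\ell$-submodule of finite index in $M_2(\Z_\ell)$ that is closed under $[X,Y]=XY-YX$. Let $\vol$ be the additive Haar measure on $M_2(\Z_\ell)$ of total mass one. It restricts to a Haar measure on $G$, and $3/8\le\vol(G)\le1$.

\begin{lemma}\label{lem:lazard}
\begin{enumerate}
\item If $\ell\ge7$ and $P\subset G$ is an open pro-$\ell$ subgroup, then $L=\log P$ is a Lie lattice of topologically nilpotent matrices, $P=\exp L$, and $\vol(L)=\vol(P)$.
\item For any $\ell$, each open subgroup of $G(\ell^2)$ has a characteristic open subgroup $P$, of index bounded in terms of $\ell$, for which the same conclusions hold.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the group $P$ is torsion-free of dimension $4<\ell$. It is therefore saturable by \cite[Theorem A]{GSK}, and Lazard's correspondence shows that $\log P$ is a Lie lattice.

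In (2), the given subgroup is torsion-free of rank at most $4$. It has a powerful characteristic subgroup $P$ of bounded index, which is uniform, so again $\log P$ is a Lie lattice \cite[Chapters 3, 4 and 9]{DDMS}.

For the volumes, let $\mathfrak P$ be the set of matrices that are strictly upper triangular modulo $\ell$. The power series shows that $\log\colon1+\mathfrak P\to\mathfrak P$ is an isometry for the $\mathfrak P$-adic filtration when $\ell\ge5$, with inverse $\exp$. Likewise $\log\colon G(\ell^2)\to\ell^2M_2(\Z_\ell)$ is an isometry for every $\ell$. Both maps thus preserve $\vol$. Finally, every pro-$\ell$ subgroup of $G$ is conjugate into $1+\mathfrak P$.
\end{proof}

\subsection{Primes in progressions}
Let $\pi(y;q)$ count the primes $p\le y$ with $p\equiv1\pmod q$. We use the Bombieri--Vinogradov theorem in the form
\begin{equation}\label{eq:BV}
\sum_{q\le y^{1/2-\eta}}\ \max_{2\le z\le y}\left|\pi(z;q)-\frac{\li z}{\varphi(q)}\right|\ll_\eta\frac{y}{(\log y)^3}\qquad(\eta>0),
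\end{equation}
and the Brun--Titchmarsh inequality
\begin{equation}\label{eq:BT}
\pi(y;q)\ll\frac{y}{\varphi(q)\log(y/q)}\qquad(y\ge2q).
\end{equation}
See \cite[Chapters 6 and 17]{IK}. We also need
\begin{equation}\label{eq:landau}
\sum_{r\le R}\frac1{\varphi(2r)}=\kappa\log R+O(1),\qquad
\kappa=\frac23\cdot\frac{\zeta(2)\zeta(3)}{\zeta(6)}=\frac{105\,\zeta(3)}{\pi^4}.
\end{equation}
To see this, call the left side $F(R)$. Separating odd and even $r$ gives
\[
F(R)=\sum_{r\le R}\frac1{\varphi(r)}-\frac12F(R/2).
\]
Now iterate, using Landau's estimate $\sum_{r\le R}1/\varphi(r)=\frac{\zeta(2)\zeta(3)}{\zeta(6)}\log R+O(1)$.

\section{Enumerating admissible subgroups}\label{sec:enumerate}

\subsection{Groups of Borel type}

\begin{lemma}\label{lem:borel}
The groups $H(p,r,t)$ are admissible and pairwise non-conjugate, and $H(p,r,t)$ has index $r(p+1)$. If $p$ is odd, then an admissible subgroup of $\GL_2(\Z_p)$ that contains and normalizes a Sylow pro-$p$ subgroup of $\GL_2(\Z_p)$ is of Borel type.
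\end{lemma}

\begin{proof}
The group $H(p,r,t)$ contains $-I$ because $r\mid(p-1)/2$. It has full determinant because its reduction contains $\operatorname{diag}(u^t,u^{1-t})$ for all $u\in\F_p^\times$. It has index $r$ in the upper triangular group, which has index $p+1$. Its reduction fixes exactly one line. So a matrix conjugating one of these groups to another is upper triangular modulo $p$, and it preserves diagonal entries modulo $p$. This proves the first assertion.

A group as in the second assertion is conjugate to the inverse image of $U\rtimes A$, where $U\subset\GL_2(\F_p)$ is the upper unipotent group and $A$ is a group of diagonal matrices. The upper left entries of $A\cap\SL_2(\F_p)$ form a subgroup $(\F_p^\times)^r$ with $r\mid p-1$. This subgroup contains $-1$, so $r\mid(p-1)/2$. The upper left entry modulo $r$-th powers is then a homomorphism that factors through $\det\colon A\twoheadrightarrow\F_p^\times$. It is therefore a power of the determinant.
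\end{proof}

\subsection{Splitting a Lie lattice}\label{sec:split}
Call $h\in G$ \emph{separating} if $\ell$ is odd and $\det h$ is not a square modulo $\ell$, or if $\ell=2$ and $\det h=-1$. Every admissible group contains such an element. Put $\Delta=(\tr h)^2-4\det h$. If $\ell$ is odd, then $\Delta$ is a unit. If $\ell=2$, then $\Delta=(\tr h)^2+4$ has valuation at most $3$.

The algebra $E=\Q_\ell[h]$ is thus quadratic and \'etale. Write $z\mapsto\bar z$ for its involution. Then
\[
M_2(\Q_\ell)=E\oplus E^\perp,\qquad E^\perp=\{X: Xz=\bar zX\text{ for all }z\in E\}.
\]
The space $E^\perp$ is free of rank one over $E$ and consists of matrices of trace zero. Set
\[
\O=E\cap M_2(\Z_\ell),\qquad \O_0=\{z\in\O:\tr z=0\},\qquad W^0=E^\perp\cap M_2(\Z_\ell).
\]

We use the standard fact that a lattice in a quadratic \'etale $\Q_\ell$-algebra is free of rank one over its multiplier order. In particular $\Z_\ell^2$ is free over $\O$, so the isomorphism class of $\O$ determines $E$ up to $G$-conjugacy. The discriminant of $\O$ divides $\Delta$. Hence there are two possibilities for $E$ when $\ell$ is odd, and finitely many when $\ell=2$.

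For an $\Ad(h)$-stable Lie lattice $L$, put $L_0=L\cap E$ and $W=L\cap E^\perp$. Define integers $a,n\ge0$ by
\[
L_0\cap\O_0=\ell^a\O_0,\qquad [W^0:W]=\ell^n.
\]

\begin{lemma}\label{lem:split}
With absolute implied constants, the following hold.
\begin{enumerate}
\item $\Delta L\subset L_0\oplus W\subset L$.
\item $a\le n$ if $\ell$ is odd, and $a\le n+O(1)$ if $\ell=2$.
\item Given $E$ and $n$, there are $O((n+1)^3)$ possibilities for $W$ up to conjugation by $\O^\times$.
\item Given $E$, $a$ and the ideal $\tr L_0$, there are at most $\ell^a$ possibilities for $L_0$. At most $\ell^{a-1}$ of them lie in $\ell\O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Conjugation by $z\in E^\times$ is trivial on $E$ and is multiplication by $z/\bar z$ on $E^\perp$. The operator $\Ad(h)+\Ad(h)^{-1}-2$ is therefore $\Delta/\det h$ times the projection onto $E^\perp$. This operator preserves $L$.

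(2) The bracket is a nonzero alternating form on the plane $E^\perp$, with values in the line $\Q_\ell\O_0$. Hence $L$ contains $[W,W]=\ell^n[W^0,W^0]$. For odd $\ell$ we have $[W^0,W^0]=\O_0$, as one checks after an unramified base change that diagonalizes $\O$. For $\ell=2$ the index of $[W^0,W^0]$ in $\O_0$ is bounded, since there are finitely many $E$ up to conjugacy.

(3) Identify $E^\perp$ with $E$, and write $W=z\O'$, where $\O'$ is the multiplier order of $W$. Since $\ell^nW^0\subset W\subset W^0$, we have $\O'\supset\Z_\ell+\ell^n\O$. This leaves $O(n+1)$ choices for $\O'$. The same inclusions leave $O(n+1)$ choices for the valuation of $z$ in each of the at most two factors of $E$. Conjugation by $u\in\O^\times$ multiplies $W$ by $u/\bar u=u^2/(u\bar u)$, which acts on lattices as $u^2$ does. Finally, $(\O^\times)^2$ has bounded index in the unit group of the maximal order of $E$.

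(4) Fix a generator of $\tr L_0$. The lattice $L_0$ is spanned by $\ell^a\O_0$ and one element with that trace, which matters only modulo $\ell^a\O_0$. Two elements of $\O$ with equal traces differ by an element of $\O_0$. Two such elements of $\ell\O$ differ by an element of $\ell\O_0$.
\end{proof}

\subsection{Large primes}

\begin{proposition}\label{prop:large}
Let $\ell\ge7$ and $x\ge2$. The number of admissible groups of $\ell$-power level and index at most $x$ that are not of Borel type is
\[
\ll_\eps x^\eps\min(x^{1/2},\,x/\ell^2),
\]
uniformly in $\ell$. There are none unless $\ell^2\ll x$.
\end{proposition}

\begin{proof}
Let $H$ be such a group. Its reduction modulo $\ell$ does not contain $\SL_2(\F_\ell)$, since otherwise $H=G$ by \cite[IV, \S3.4]{SerreAb}. By Dickson's classification \cite[\S2]{Serre}, the reduction has order prime to $\ell$ or lies in a Borel subgroup. In either case $H$ has a normal Sylow pro-$\ell$ subgroup $P$. By Schur--Zassenhaus, $H=P\rtimes A$ with $A$ finite of order prime to $\ell$. We view $A$ also as a subgroup of $\GL_2(\F_\ell)$, where $\det A=\F_\ell^\times$. The Lie lattice $L=\log P$ is $A$-stable, and
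\begin{equation}\label{eq:mu}
\tr L=\ell\Z_\ell,\qquad \mu(H)\asymp\frac{[M_2(\Z_\ell):L]}{|A|}.
\end{equation}
It suffices to count the pairs $(A,L)$ up to conjugacy.

\emph{Suppose that $A$ is abelian.} Choose a separating element $h\in A$, and use the notation of \S\ref{sec:split}. Then $A\subset\O^\times$, so $A$ lies in the prime-to-$\ell$ part of $\O^\times$. The elements of determinant one in that part form a cyclic group of order $\ell\pm1$. Let $r$ be the index in it of its intersection with $A$. Then $|A|\asymp\ell^2/r$. Given $E$ and $r$, there are at most $r$ choices for $A$, because it remains only to choose a coset whose determinant is a fixed generator of $\F_\ell^\times$.

Since $\Delta$ is a unit, $L=L_0\oplus W$ and $M_2(\Z_\ell)=\O\oplus W^0$. The elements of $L_0$ are topologically nilpotent and $\O/\ell\O$ is reduced, so $L_0\subset\ell\O$. By Lemma \ref{lem:split}(2) and \eqref{eq:mu},
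\[
1\le a\le n,\qquad [M_2(\Z_\ell):L]=\ell^{1+a+n},\qquad \mu(H)\asymp r\ell^{a+n-1}.
\]
If $n=1$, then $\vol(P)=\ell^{-3}$, so $P$ is a Sylow pro-$\ell$ subgroup of $G$. Then $H$ is of Borel type by Lemma \ref{lem:borel}. Hence $n\ge2$, and $\mu(H)\gg\ell^2$.

Conjugation by $\O^\times$ fixes $A$ and $L_0$. So by Lemma \ref{lem:split}(3) and (4), the number of classes with given $E,r,a,n$ is $O(r\ell^{a-1}(n+1)^3)$. From $r\le\ell+1$, $a\le n$ and $n\ge2$ we get
\[
(r\ell^{a-1})^2\ll r\ell^{a+n-1}\ll x,\qquad r\ell^{a-1}\ll x/\ell^n\le x/\ell^2.
\]
There are $O_\eps(x^\eps)$ choices for the divisor $r$ of $\ell\pm1$, and $O(\log x)$ choices for each of $a$ and $n$. This gives the required bound.

\emph{Suppose that $A$ is not abelian.} Its image $\bar A$ in $\PGL_2(\F_\ell)$ is dihedral or isomorphic to $A_4$, $S_4$ or $A_5$. There are $O_\eps(\ell^\eps)$ conjugacy classes of such subgroups. Also $P\subset G(\ell)$ and $|A|\ll\ell^2$, so again $\mu(H)\gg\ell^2$.

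Let $Z\subset\F_\ell^\times$ be the group of scalars in $A$. The determinant gives a surjection $\bar A\to\F_\ell^\times/Z^2$, and the abelianization of $\bar A$ has order at most $4$. Hence $A$ has index at most $4$ in the inverse image of $\bar A$ in $\GL_2(\F_\ell)$. That inverse image is generated by three elements, so it has $O(1)$ subgroups of index at most $4$. By Schur--Zassenhaus, the conjugacy class of $A$ in $G$ is determined by its reduction. There are thus $O_\eps(\ell^\eps)$ classes of $A$.

The group $A$ acts absolutely irreducibly on $\Q_\ell^2$. By Schur's lemma, each one-dimensional character occurs at most once in $M_2(\overline\Q_\ell)$, and the trivial one does occur. So this four-dimensional representation is multiplicity-free. Since $\ell\nmid|A|$, an $A$-stable lattice is the direct sum of its intersections with the irreducible summands of $M_2(\Q_\ell)$, and each intersection is unique up to a power of $\ell$. This leaves $O((\log x)^4)$ choices for $L$. The total is $O_\eps(x^\eps)$, which suffices because $\ell^2\ll x$.
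\end{proof}

\subsection{A fixed prime}

\begin{proposition}\label{prop:fixed}
Fix a prime $\ell$. For large $x$, the number of admissible groups of $\ell$-power level and index at most $x$ is $\gg x^{1/2}$ and $\ll x^{1/2}(\log x)^{B_\ell}$.
\end{proposition}

\begin{proof}
All constants in this proof may depend on $\ell$.

\emph{Upper bound.} Apply Lemma \ref{lem:lazard}(2) to $H\cap G(\ell^2)$. This gives a normal subgroup $P$ of bounded index in $H$ such that $L=\log P$ is a Lie lattice, with $[M_2(\Z_\ell):L]\asymp\mu(H)$. The ideal $\tr L=\log\det P$ has bounded index in $\Z_\ell$.

Choose a separating element $h\in H$. By Lemma \ref{lem:split}(1), the ideal $\tr L_0$ has bounded index, $\mu(H)\asymp\ell^{a+n}$, and each pair $(L_0,W)$ comes from $O(1)$ lattices $L$. Part (2) of that lemma gives $\ell^a\ll x^{1/2}$. By parts (3) and (4), summed over $a$ and $n$, there are $O(x^{1/2}(\log x)^5)$ conjugacy classes of $P$.

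Now fix $P$. It contains $G(\ell^m)$ for some $m$ with $2\le m\ll\log x$. The quotient $H/P$ is a subgroup of bounded order in the finite group $Q=N_G(P)/P$. So it is enough to show that, for a fixed finite group $F$, there are $m^{O(1)}$ conjugacy classes of homomorphisms $F\to Q$.

For $i\ge1$, let $Q_i$ be the image of $N_G(P)\cap G(\ell^{2^i})$ in $Q$. These subgroups are normal, $Q/Q_1$ has bounded order, and $Q_i$ is trivial once $2^i\ge m$. Each $Q_i/Q_{i+1}$ is abelian of rank at most $4$. Given a homomorphism $F\to Q/Q_i$, its lifts to $Q/Q_{i+1}$ fall into at most $|H^1(F,Q_i/Q_{i+1})|$ conjugacy classes. This cohomology group is killed by $|F|$ and has rank at most $4|F|$, so its order is bounded. There are $O(\log m)$ steps, which proves the claim.

\emph{Lower bound.} For $k\ge3$ and $t\in\Z$, let $H_{k,t}$ consist of the matrices $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)\in G$ with
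\[
\gamma\equiv0,\qquad \alpha\equiv\pm(\alpha\delta)^t\pmod{\ell^k}.
\]
This group is admissible, of index $\asymp\ell^{2k}$. It contains $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Hence the primitive vectors of $(\Z/\ell^k\Z)^2$ that $H_{k,t}\cap\SL_2(\Z_\ell)$ fixes up to sign are exactly the unit multiples of the first basis vector. It follows that the homomorphism $u\mapsto\pm u^t$, which describes the action on these vectors in terms of the determinant, depends only on the conjugacy class of $H_{k,t}$. The group $(\Z/\ell^k\Z)^\times/\{\pm1\}$ is cyclic, so we obtain $\varphi(\ell^k)/2$ distinct classes. Now take $k$ as large as the bound on the index allows.
\end{proof}

\begin{corollary}\label{cor:others}
There are $O_\eps(x^{3/4+\eps})$ admissible groups of index at most $x$ that are not of Borel type.
\end{corollary}

\begin{proof}
For $\ell\le5$ use Proposition \ref{prop:fixed}. For the other primes use Proposition \ref{prop:large} and
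\[
\sum_{\ell\le x^{1/4}}x^{1/2}+\sum_{\ell>x^{1/4}}\frac{x}{\ell^2}\ll x^{3/4}.\qedhere
\]
\end{proof}

\section{Modular curves of Borel type}\label{sec:borel}

\subsection{The main term}
By Lemma \ref{lem:borel}, the number of groups of Borel type and index at most $x$ is
\[
S(x)=\sum_{\substack{r,s\ge1,\ p=2rs+1\text{ prime}\\ r(p+1)\le x}}r.
\]
The modulus $2r$ can be as large as $p-1$, which is outside the range of \eqref{eq:BV}. As in the usual treatment of the Titchmarsh divisor problem, we switch to the complementary divisor $s$ when $r$ is large.

\begin{proposition}\label{prop:S}
We have $S(x)\sim Cx$ as $x\to\infty$.
\end{proposition}

\begin{proof}
Fix a small $\eps>0$ and put $Y=x^{1/3-\eps}$.

\emph{Terms with $r\le Y$.} More generally, let $1\le R\le Y$. The terms with $r\le R$ contribute $\sum_{r\le R}r\,\pi(x/r-1;2r)$. On a dyadic block $R'\le r<2R'$ we apply \eqref{eq:BV} with $y=x/R'$. This is allowed because $R'\le x^{1/3-\eps}$, and the error on the block is $O_\eps(x/(\log x)^3)$. Summing over the blocks gives
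\begin{equation}\label{eq:smallr}
\sum_{r\le R}r\,\pi(x/r-1;2r)=\left(1+O\Big(\frac1{\log x}\Big)\right)\sum_{r\le R}\frac{x}{\varphi(2r)\log(x/r)}+O_\eps\Big(\frac{x}{(\log x)^2}\Big).
\end{equation}
For $R=Y$, partial summation with \eqref{eq:landau} shows that this is
\[
\kappa x\int_0^{1/3-\eps}\frac{du}{1-u}+o(x).
\]

\emph{Terms with $s\le Y$.} Here $r=(p-1)/(2s)$, and the condition on the index reads $p\le y_s$ with $y_s=(2sx+1)^{1/2}$. These terms contribute
\[
\sum_{s\le Y}\frac1{2s}\sum_{\substack{p\le y_s\\p\equiv1\ (2s)}}(p-1).
\]
On a dyadic block $R'\le s<2R'$ we use partial summation and \eqref{eq:BV} with $y\asymp(R'x)^{1/2}$. This too is allowed because $R'\le x^{1/3-\eps}$. The error on the block is
\[
\ll_\eps \frac{y^2}{R'(\log x)^3}\ll \frac{x}{(\log x)^3}.
\]
The main term of the inner sum is $(1+o(1))\,y_s^2/(2\varphi(2s)\log y_s)$. So the contribution is
\[
(1+o(1))\sum_{s\le Y}\frac{x}{\varphi(2s)\log(sx)}+o(x)=\kappa x\int_0^{1/3-\eps}\frac{du}{1+u}+o(x).
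\]

\emph{Overlap and remaining terms.} The terms with $r,s\le Y$ have been counted twice, but they total at most $Y^3=o(x)$. If $r,s>Y$, then $2r^2s\le x$ forces $r\le x^{1/3+\eps}$. By \eqref{eq:BT} and \eqref{eq:landau}, these terms total
\[
\ll\frac{x}{\log x}\sum_{x^{1/3-\eps}<r\le x^{1/3+\eps}}\frac1{\varphi(2r)}\ll\eps x+\frac{x}{\log x}.
\]
Letting $x\to\infty$ and then $\eps\to0$, we obtain
\[
\frac{S(x)}x\longrightarrow\kappa\Big(\log\frac32+\log\frac43\Big)=\kappa\log2=C.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:index}}
The count by index follows from Proposition \ref{prop:S} and Corollary \ref{cor:others}.

For the count by genus, Lemma \ref{lem:gonality} and Corollary \ref{cor:others} show that the groups not of Borel type contribute $O_\eps(g^{3/4+\eps})$. If $H=H(p,r,t)$, then $X_H$ covers $X_0(p)$ with degree $r$, and $X_0(p)$ has genus at least $(p-13)/12$. Riemann--Hurwitz and the genus formula give
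\[
\frac{\mu(H)}{12}\Big(1-\frac{26}{p+1}\Big)\le g(H)-1\le\frac{\mu(H)}{12}.
\]
Each prime $p$ has only finitely many groups of Borel type. Hence $g(H)\sim\mu(H)/12$ along this family, and the result follows from Proposition \ref{prop:S}.\qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:images}}
By Lemma \ref{lem:gonality}, every group counted by $N(d)$ has index at most $202d$. Conversely, every admissible group of index at most $6d$ and genus at least two is counted, and the groups of genus at most one have index at most $202$. Theorem \ref{thm:index} now gives
\[
(6C+o(1))\,d\le N(d)\le(202C+o(1))\,d.
\]
Since $6C>5$ and $202C<182$, this proves (1). Part (2) follows from Corollary \ref{cor:others}. Part (3) follows from Proposition \ref{prop:fixed} and Lemma \ref{lem:gonality}.

Each group counted in Corollary \ref{cor:images} is counted by $N(d)$. In the other direction, let $H\subset\GL_2(\Z_\ell)$ be admissible with $\mu(H)\le d$. Hilbert's irreducibility theorem for $\ell$-adic Lie groups \cite[\S10.6]{SerreMW} gives elliptic curves over $\Q$, with infinitely many $j$-invariants, whose $\ell$-adic image is all of $\GL_2(\Z_\ell)$. For each of them, the fixed field of $H$ has degree $\mu(H)$, and the image over that field is exactly $H$. The corollary now follows from Theorem \ref{thm:index} and Proposition \ref{prop:fixed}.\qed

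\section{Curves with a point of small degree}\label{sec:points}

The obstruction we use is local at $p$. It is the restriction on the tame inertia type of an isogeny character that appears in the work of Serre \cite{Serre} and Mazur \cite[\S5]{MazurIsog}.

\begin{lemma}\label{lem:local}
Let $p\ge5$, let $r\mid(p-1)/2$, and let $e\ge1$. There are at most $42e^2$ values of $t\in\Z/r\Z$ for which $X_{H(p,r,t)}$ has a point of degree at most $e$.
\end{lemma}

\begin{proof}
Such a curve has a point over an extension $K$ of $\Q_p$ of degree at most $e$. Being smooth, it has infinitely many $K$-points, so it has one with $j\ne0,1728,\infty$. We obtain an elliptic curve over $K$ with a Galois-stable subgroup of order $p$. The character $\lambda$ of this subgroup satisfies
\[
\lambda\equiv\chi^t\pmod{(\F_p^\times)^r},
\]
where $\chi$ is the mod $p$ cyclotomic character.

Since $p\ge5$, the elliptic curve becomes semistable over an extension $K'/K$ of degree at most $6$. Let $e'\le6e$ be the ramification index of $K'$ over $\Q_p$. Let $\theta$ be the fundamental character of level one of the inertia group of $K'$. It maps onto $\F_p^\times$, and $\chi=\theta^{e'}$ on inertia.

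On inertia we have $\lambda=\theta^s$ for some integer $s$ with $0\le s\le e'$. For multiplicative reduction, the Tate uniformization gives $s\in\{0,e'\}$. For good reduction, the subgroup extends to a finite flat group scheme of order $p$, and the claim follows from the Tate--Oort classification \cite{TO}. Therefore
\[
te'\equiv s\pmod r.
\]
Put $b=\gcd(e',r)$. For given $e'$, this congruence is soluble for at most $e'/b+1$ values of $s$, and each gives $b$ values of $t$. That makes at most $2e'$ values of $t$. Summing over $e'\le6e$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:points}}
For the lower bound, note that $X_{H(p,r,t)}$ has a point of degree at most $r$ above each rational cusp of $X_0(p)$. By Lemma \ref{lem:gonality}, we may therefore count all groups of Borel type with $\mu(H)\le d$ and $r\le R=\min(e,d^{1/4})$. By \eqref{eq:smallr} and \eqref{eq:landau}, their number is $\gg d\log e/\log d$.

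For the upper bound, put $x=202d$. By Theorem \ref{thm:main}(1) we may assume $e\le x^{1/10}$. By Corollary \ref{cor:others} we need only consider groups of Borel type with $p\ge5$. Lemma \ref{lem:local} bounds their number by
\[
\sum_{r\ge1}\min(r,42e^2)\,\pi(x/r;2r).
\]
For $r>x^{2/5}$ we use the trivial estimate $\pi(x/r;2r)\le x/r^2$. These terms total $O(e^2x^{3/5})=O(x^{4/5})$. By \eqref{eq:BT} and \eqref{eq:landau}, the remaining terms total
\[
\ll\frac{x}{\log x}\left(\sum_{r\le42e^2}\frac1{\varphi(2r)}+e^2\sum_{r>42e^2}\frac1{r\varphi(2r)}\right)\ll\frac{x\log e}{\log x}.
\]
This completes the proof.\qed

\end{document}
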